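\documentclass[12pt]{amsart}

\usepackage{amssymb,a4wide,mathtools}
\usepackage[T1]{fontenc}
\usepackage{url,hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Continuous functions with sparse spectrum]
{An elementary construction of continuous functions with sparse spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the continuous functions on the circle whose spectrum lies in $\bigcup_k[2^k-r_k,2^k+r_k]$. Kulikov, Saucedo and Tikhonov found all weights $(w_k)$ for which the coefficients $\hat f(2^k)$ of such a function can be any sequence with $\sum|a_k|^2w_k^2<\infty$. We give a short proof of their theorem, in which one explicit recursion replaces duality, Littlewood--Paley theory and singular integrals. The same argument describes all possible sequences $(\hat f(2^k))$, and shows that an inequality conjectured by these authors holds only when $\inf_k 2^{-k}r_k>0$.
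\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\T=\R/\Z$, with Lebesgue measure, and let $z$ stand for the function $e^{2\pi it}$. The Fourier coefficients and the spectrum of $f\in L^1(\T)$ are
$$\hat f(n)=\int_\T f(t)e^{-2\pi int}\,dt,\qquad \spec f=\{n\in\Z:\hat f(n)\ne0\}.$$
By a theorem of de Leeuw, Kahane and Katznelson \cite{DKK}, every square-summable sequence is dominated in modulus by the Fourier coefficients of a continuous function. Kislyakov \cite{Kis} extended this to functions with spectrum in various subsets of $\Z$. At the frequencies $2^k$ one can ask for equality: the dual form of Paley's theorem \cite{Pal} says that every sequence in $\ell^2$ equals $(\hat f(2^k))$ for some $f\in C(\T)$ with $\spec f\subset\N_0$. If the spectrum may contain only the powers of $2$, however, then Sidon's theorem forces $(\hat f(2^k))\in\ell^1$.

Kulikov, Saucedo and Tikhonov \cite{KST} studied what happens between these two extremes. Throughout the paper, $(r_k)_{k\in\N_0}$ is a non-decreasing sequence with $0<r_k<2^k/3$; this covers the range $0<r_k<2^{k-10}$ of \cite{KST}. Put
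$$E_k=[2^k-r_k,2^k+r_k],\qquad E=\bigcup_{k\ge0}E_k,\qquad C_E=\{f\in C(\T):\spec f\subset E\}.$$
Each $E_k$ lies in the interval $(\frac23 2^k,\frac43 2^k)$, and these intervals are pairwise disjoint.

\begin{problem}[{\cite[Problem 1.2]{KST}}]\label{problem}
Which sequences $a=(a_k)_{k\in\N_0}$ have the form $a_k=\hat f(2^k)$ with $f\in C_E$?
\end{problem}

The main result of \cite{KST} tells when this is the case for all sequences in a weighted $\ell^2$ space. Given positive numbers $(w_k)_{k\in\N_0}$, and writing $[x]$ for the integer part of $x$, we set
$$J_k=\{n\in\N_0:[\log_2r_k]\le n\le k\},\qquad B=\sup_{k\in\N_0}\sum_{n\in J_k}\frac1{w_n^2},\qquad \|a\|_w^2=\sum_{k=0}^\infty|a_k|^2w_k^2.$$

\begin{theorem}[{\cite[Theorem 1.4]{KST}}]\label{necessary}
If $B=\infty$, then there is a sequence $a$ with $\|a\|_w<\infty$ such that no $f\in C_E$ satisfies $|\hat f(2^k)|\ge|a_k|$ for all $k$.
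\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{KST}}]\label{sufficient}
If $B<\infty$, then for every sequence $a$ with $\|a\|_w<\infty$ there is $f\in C_E$ such that $\hat f(2^k)=a_k$ for all $k$ and
$$\|f\|_{C(\T)}\le24\sqrt B\,\|a\|_w.$$
\end{theorem}

Our purpose is to give a simple, self-contained proof of these theorems. The explicit constant in Theorem \ref{sufficient} is a by-product. Another is a complete answer to Problem \ref{problem} (Theorem \ref{trace}): when $r_k\to\infty$, the sequences in question are exactly those with
\begin{equation}\label{answer}
\sum_{k=0}^\infty|a_k|^2<\infty\qquad\text{and}\qquad\lim_{k\to\infty}\sum_{n\in J_k}|a_n|=0.
\end{equation}
This disproves Conjecture 5.2 of \cite{KST}.

Let us compare the method with earlier work. The harder half of the result is Theorem \ref{sufficient}. Its proof in \cite{KST}, the only one we know of, follows the duality scheme of \cite{Kis}. It relies on the equivalence of $L^p$-norms for lacunary series, on the Littlewood--Paley theorem, and on a weak-type estimate for a vector-valued singular integral. We construct the function directly, by the recursion
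$$f_k=f_{k-1}+a_kz^{2^k}\,\frac{1-|f_m|^2}{1-\|f_m\|_{L^2(\T)}^2},\qquad m=[\log_2r_k]-1,$$
and estimate it using only orthogonality and the triangle inequality.

Recursive constructions of bounded functions with prescribed lacunary coefficients are classical in connection with Paley's theorem: see Clunie \cite{Clu} and Fournier \cite{Fou74} for polynomials of Rudin--Shapiro type, Fournier \cite{Fou79} for the Schur algorithm, and Pigno and Smith \cite{PS}. The closest formula to ours that we know is due to Nazarov and Olevskii \cite{NO} (see also \cite{KP}), who built indicator functions with thin spectrum. After an affine change of the unknown, their iteration reads $u_k=u_{k-1}+\frac12(1-u_{k-1}^2)\cos n_kt$, with rapidly growing $n_k$. We add two features to it. The denominator makes the coefficient at $2^k$ exactly $a_k$, and the delay, $f_m$ in place of $f_{k-1}$, keeps the new frequencies inside $E_k$. The delay is handled by a positivity argument of the kind familiar for linear delay equations; see, e.g., \cite{GL}.

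For Theorem \ref{necessary} we claim no new idea. We use Riesz products as in \cite{KST}, and shorten the rest by means of the uniform boundedness principle.

Section \ref{section2} contains the proof of Theorem \ref{necessary}. Section \ref{section3} deduces Theorem \ref{sufficient} from a statement about polynomials, and Section \ref{section4} constructs these polynomials. Problem \ref{problem} and the conjecture are treated in Section \ref{section5}.

\section{Proof of Theorem \ref{necessary}}\label{section2}

We first show that
\begin{equation}\label{window}
\sum_{n\in J_k}|\hat f(2^n)|\le5\|f\|_{C(\T)},\qquad f\in C_E,\quad k\in\N_0.
\end{equation}
Let $S$ consist of all even, or of all odd, $n\in J_k$ with $2^n>r_k$. Write $\hat f(2^n)=\eps_n|\hat f(2^n)|$ with $|\eps_n|=1$, and expand the Riesz product
$$R=\prod_{n\in S}\bigl(1+\re(\eps_nz^{2^n})\bigr)=1+\sum_{n\in S}\re(\eps_nz^{2^n})+Q.$$
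Every frequency of $Q$ has the form $\pm(2^n+q)$, where $n\in S$ and $q$ is a non-empty sum of terms $\pm2^j$ with distinct $j\in S$, $j<n$. Such a sum is an odd multiple of the smallest power $2^j$ occurring in it, so
$$r_n\le r_k<|q|<2^{n-2}+2^{n-4}+\dots=2^n/3.$$
Thus $2^n+q\in(\frac23 2^n,\frac43 2^n)\setminus E_n$, and $\spec Q$ does not meet $E\cup\{0\}$. As $R\ge0$, we get $\|R\|_{L^1(\T)}=\hat R(0)=1$ and
$$\frac12\sum_{n\in S}|\hat f(2^n)|=\int_\T f\,\overline R\,dt\le\|f\|_{C(\T)}.$$
The two choices of $S$ cover $J_k$, except possibly for $n=[\log_2r_k]$, which contributes at most $\|f\|_{C(\T)}$. This proves \eqref{window}.

On the Hilbert space of sequences with $\|a\|_w<\infty$, the functional $a\mapsto\sum_{n\in J_k}a_n$ has norm $(\sum_{n\in J_k}w_n^{-2})^{1/2}$. If $B=\infty$, the uniform boundedness principle gives a sequence $a$ in this space with $\sup_k\sum_{n\in J_k}|a_n|=\infty$. By \eqref{window}, no $f\in C_E$ satisfies $|\hat f(2^n)|\ge|a_n|$ for all $n$. \qed

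\section{Proof of Theorem \ref{sufficient}}\label{section3}

Parseval's theorem and \eqref{window} suggest measuring a sequence by the norm
$$\|a\|_*=\max\Bigl\{\|a\|_{\ell^2},\ \sup_{k\in\N_0}\sum_{n\in J_k}|a_n|\Bigr\}.$$
The following proposition is proved in the next section.

\begin{proposition}\label{finite}
For every finitely supported sequence $a$ there is a trigonometric polynomial $f\in C_E$ such that $\hat f(2^k)=a_k$ for all $k$ and $\|f\|_{C(\T)}\le12\|a\|_*$.
\end{proposition}

We pass to infinite sequences in the standard way, as in \cite{KST}. Let $T_Na$ be the sequence obtained from $a$ by replacing $a_0,\dots,a_{N-1}$ with zeros, and suppose that
\begin{equation}\label{tails}
\lim_{N\to\infty}\|T_Na\|_*=0.
\end{equation}
Then $\|a\|_*<\infty$, and there are $0=N_0<N_1<\dots$ with $\|T_{N_j}a\|_*\le2^{-j}\|a\|_*$. Applied to the part of $a$ supported on $[N_j,N_{j+1})$, the proposition gives a polynomial of norm at most $12\cdot2^{-j}\|a\|_*$. The sum $f$ of these polynomials converges uniformly, so
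\begin{equation}\label{solution}
f\in C_E,\qquad\hat f(2^k)=a_k\ \text{ for all }k,\qquad\|f\|_{C(\T)}\le24\|a\|_*.
\end{equation}

Now let $B<\infty$ and $\|a\|_w<\infty$. Since $k\in J_k$, we have $w_k^{-2}\le B$, whence $\|a\|_{\ell^2}\le\sqrt B\|a\|_w$. By the Cauchy--Schwarz inequality, also $\sum_{n\in J_k}|a_n|\le\sqrt B\|a\|_w$. Therefore
$$\|a\|_*\le\sqrt B\,\|a\|_w.$$
The same inequality for $T_Na$ gives \eqref{tails}, and the theorem follows from \eqref{solution}. \qed

\section{Proof of Proposition \ref{finite}}\label{section4}

By homogeneity we may assume that $\|a\|_*=\frac1{12}$. Put $f_k=0$ for $k<0$, and for $k\ge0$ define
\begin{equation}\label{recursion}
f_k=f_{k-1}+g_k,\qquad g_k=a_kz^{2^k}\,\frac{1-|f_m|^2}{1-\|f_m\|_{L^2(\T)}^2},\qquad m=[\log_2r_k]-1<k.
\end{equation}
We prove by induction on $k\ge0$ that $g_k$ is a well-defined trigonometric polynomial with
\begin{gather}
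\spec g_k\subset E_k,\qquad\hat g_k(2^k)=a_k,\label{spectrum}\\
|g_k|\le6|a_k|\,(1-|f_{k-1}|)\quad\text{on }\T.\label{size}
\end{gather}
Note that \eqref{size} for an index $n$ implies, by the triangle inequality,
\begin{equation}\label{room}
1-|f_n|\ge(1-6|a_n|)(1-|f_{n-1}|).
\end{equation}
Since $6|a_n|\le\frac12$ and $f_{-1}=0$, it follows that $|f_n|\le1$ as soon as \eqref{size} is known for the indices $0,\dots,n$. Hence, once the induction is complete, $f=f_N=g_0+\dots+g_N$ has the required properties for large $N$.

Fix $k\ge0$, assume \eqref{spectrum} and \eqref{size} for the indices $0,\dots,k-1$, and let $m$ be as in \eqref{recursion}.

\medskip
\textbf{Step 1. Proof of \eqref{spectrum}.}
The functions $g_n$, $0\le n\le m$, have disjoint spectra and satisfy $|g_n|\le6|a_n|$. Hence
\begin{equation}\label{energy}
\|f_m\|_{L^2(\T)}^2\le36\|a\|_{\ell^2}^2\le\tfrac14.
\end{equation}
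So the fraction in \eqref{recursion} is well defined, and its mean value is $1$. Its spectrum lies in $[-r_k,r_k]$, because $|f_m|^2=f_m\overline{f_m}$ and $\spec f_m\subset[0,2^{m+1}]\subset[0,r_k]$. This gives \eqref{spectrum}.

\medskip
\textbf{Step 2. Proof of \eqref{size}.}
The indices $n\ge0$ with $m<n<k$ form the set $J_k\setminus\{k\}$. Applying \eqref{room} to each of them in turn, and using $\prod(1-x_n)\ge1-\sum x_n$ for $x_n\in[0,1]$, we obtain
$$1-|f_{k-1}|\ge\Bigl(1-6\sum_{n\in J_k}|a_n|\Bigr)(1-|f_m|)\ge\tfrac12(1-|f_m|).$$
Together with \eqref{energy}, this yields
$$|g_k|\le\tfrac43|a_k|(1-|f_m|^2)\le\tfrac83|a_k|(1-|f_m|)\le\tfrac{16}3|a_k|(1-|f_{k-1}|).$$
Since $\frac{16}3<6$, we have proved \eqref{size}. This completes the proof of Proposition \ref{finite}, and with it that of Theorem \ref{sufficient}. \qed

\section{The problem without weights}\label{section5}

The weight played no part in the construction, and the estimates above already solve Problem \ref{problem}.

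\begin{theorem}\label{trace}
A sequence $a$ has the form $a_k=\hat f(2^k)$ with $f\in C_E$ if and only if it satisfies \eqref{tails}. In that case
$$\tfrac15\|a\|_*\le\inf\bigl\{\|f\|_{C(\T)}:f\in C_E,\ \hat f(2^k)=a_k\text{ for all }k\bigr\}\le24\|a\|_*.$$
Condition \eqref{tails} is equivalent to $a\in\ell^1$ if $(r_k)$ is bounded, and to \eqref{answer} if $r_k\to\infty$.
\end{theorem}

\begin{proof}
Sufficiency and the upper bound are contained in \eqref{solution}. Conversely, let $f\in C_E$ and $a_k=\hat f(2^k)$. Parseval's theorem and \eqref{window} give $\|a\|_*\le5\|f\|_{C(\T)}$. Let $p$ be a Fej\'er mean of $f$. Then $f-p\in C_E$, and the same bound for $f-p$ shows that $\|T_Na\|_*\le5\|f-p\|_{C(\T)}$ once $2^N>\deg p$. The Fej\'er means converge to $f$ uniformly, so \eqref{tails} holds.

If $(r_k)$ is bounded, then $\|T_Na\|_*=\sum_{n\ge N}|a_n|$ for large $N$. If $r_k\to\infty$, then $\min J_k\to\infty$, and for every $N$
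$$\limsup_{k\to\infty}\sum_{n\in J_k}|a_n|\le\sup_{k\in\N_0}\sum_{n\in J_k,\,n\ge N}|a_n|\le\sup_{k\ge N}\sum_{n\in J_k}|a_n|.$$
In both cases the last assertion follows by letting $N\to\infty$.
\end{proof}

Suppose now that $r_k\to\infty$. Following \cite{KST}, put $\lambda_0=0$ and let $\lambda_{s+1}$ be the least $k$ with $r_k\ge2^{\lambda_s}$. Then $\lambda_{s+1}>\lambda_s$, and the blocks $I_s=\{\lambda_s,\dots,\lambda_{s+1}-1\}$ partition $\N_0$. Conjecture 5.2 of \cite{KST} asserts that, for some constant $C$,
\begin{equation}\label{conjecture}
\sum_{s=0}^\infty\Bigl(\sum_{k\in I_s}|\hat f(2^k)|\Bigr)^2\le C\|f\|_{C(\T)}^2,\qquad f\in C_E.
\end{equation}

\begin{corollary}
Let $r_k\to\infty$. If $\inf_k2^{-k}r_k>0$, then \eqref{conjecture} holds. Otherwise its left-hand side is infinite for some $f\in C_E$.
\end{corollary}

\begin{proof}
If $r_k\ge\eps2^k$ for some $\eps>0$ and all $k$, then $\eps2^{\lambda_{s+1}-1}\le r_{\lambda_{s+1}-1}<2^{\lambda_s}$. So the cardinalities $|I_s|$ are bounded, and \eqref{conjecture} follows from the Cauchy--Schwarz inequality and Parseval's theorem.

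Let $\inf_k2^{-k}r_k=0$. For $k\in I_s$ with $s\ge1$ we have $r_k\ge r_{\lambda_s}\ge2^{\lambda_{s-1}}$, and hence
$$J_k\subset I_{s-1}\cup I_s,\qquad2^{-k}r_k\ge2^{-|I_{s-1}|-|I_s|}.$$
The inequality shows that the $|I_s|$ are unbounded. Choose $s_1<s_2<\dots$ with $|I_{s_j}|\ge j$, and put $a_k=j^{-1/2}|I_{s_j}|^{-1}$ for $k\in I_{s_j}$ and $a_k=0$ elsewhere. Then $\sum|a_k|^2\le\sum j^{-2}<\infty$. The sums of $a$ over the blocks $I_s$ tend to zero, so by the inclusion the same is true of its sums over the sets $J_k$. By Theorem \ref{trace}, there is $f\in C_E$ with $\hat f(2^k)=a_k$ for all $k$. For this function the left-hand side of \eqref{conjecture} equals $\sum_j1/j=\infty$.
\end{proof}

\end{document}
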